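\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={6in, 7.8in}, centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of improved stability]{A short proof of improved stability for analytic quasi-convex nearly integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of J.~Zhang and K.~Zhang that, for analytic quasi-convex systems with $n$ degrees of freedom, the Nekhoroshev time exponent can be taken arbitrarily close to $\frac{1}{2(n-2)}$. The proof rests on one averaging lemma, which we prove, and on Dirichlet's approximation theorem. It also gives better exponents.
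\end{abstract}

\maketitle

\section{Introduction}

Let
\[
H(\theta,I)=h(I)+f(\theta,I),\qquad I\in\R^n,\quad \theta\in\T^n=(\R/2\pi\Z)^n,\quad n\ge3,
\]
be real analytic, with $f$ of size $\epsilon\ll1$. For steep $h$, Nekhoroshev \cite{Nek77} bounded the drift of all orbits by
\[
|I(t)-I(0)|\le C\epsilon^b \quad\text{for}\quad |t|\le C^{-1}\exp\left(C^{-1}\epsilon^{-a}\right).
\]
For quasi-convex $h$ one can take $a=b=\frac1{2n}$, by the work of Lochak and Neishtadt \cite{Loc92,LN92} and of P\"oschel \cite{Pos93}, and the exponents improve near resonances. Bounemoura and Marco \cite{BM11} noticed that a drifting orbit must cross a resonance, and deduced the exponents
\[
a=\frac{1-2b}{2(n-1)},\qquad 0<b\le\frac1{2n}.
\]

An upper bound for $a$ comes from Arnold diffusion \cite{Arn64}. In the examples of Bessi \cite{Bes96,Bes97} for $n=3,4$, and of K.~Zhang \cite{Zha11} for larger $n$, the actions drift by order one in time $\exp(C\epsilon^{-1/(2n-4)})$. J.~Zhang and K.~Zhang \cite{ZZ17} showed that this exponent is sharp, by proving stability with
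\[
a=\frac{1-8b}{2(n-2)},\qquad 0<b<\frac1{2n+4}.
\]
Their proof quotes three results from \cite{Pos93}: the resonant normal form, the global stability theorem, and the stability theorem near a resonance. The last two rest on a covering of frequency space by resonant blocks. The proof also needs a quantitative form of isoenergetic non-degeneracy, and estimates for the volume and for a basis of a maximal rank two lattice.

In this paper we prove the theorem without any of these tools, and obtain all exponents
\[
a<\frac{1-2b}{2(n-2)},\qquad 0<b<\frac12 .
\]

We keep the main idea of \cite{ZZ17}, which is to distinguish the points that are close to a resonance of logarithmic order, and to reduce the perturbation by a preliminary normal form at the other points. As in \cite{BM11}, we use that a ratio of two frequencies of a drifting orbit passes through a rational value. The simplification has three sources.
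\begin{itemize}
\item We examine a single point of the orbit, at which this ratio is $p/q$ with $p$ odd and $q$ a prescribed power of $2$. That this ratio is reached follows from the convexity inequality.
\item If the point is near a low order resonance, then only $n-3$ frequency ratios are free. We approximate them by Dirichlet's theorem and write down a nearby periodic vector explicitly. This replaces the lattice geometry.
\item One averaging lemma, with no arithmetic hypothesis, gives both the preliminary normal form and the confinement near periodic vectors.
\end{itemize}
Confinement near periodic vectors, and its combination with Dirichlet's theorem in a reduced number of variables, are due to Lochak \cite{Loc92}. The averaging lemma is Neishtadt's iteration \cite{Nei84}, with the mean over a period replaced by a mean against a kernel whose Fourier transform has compact support. We borrow this device from quantum many-body theory, see \cite{Has10,YL23}.

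Section~\ref{sec:main} states the theorem and reduces it to two propositions. Section~\ref{sec:per} contains all the perturbation theory that we need. The two propositions are proved in Sections~\ref{sec:non-res} and~\ref{sec:res}.

\section{Formulation of the result}\label{sec:main}

We use Euclidean norms and the associated operator norms. For $D\subset\R^n$, put
\[
V_rD=\{I\in\C^n: d(I,D)<r\},\qquad
V_{r,s}D=\{\theta\in(\C/2\pi\Z)^n:|\Im\theta|<s\}\times V_rD .
\]
Let $B=B(0,R)\subset\R^n$ and $\omega=\nabla h$. Our standing assumptions, with positive parameters $\cM=(R,r_0,s_0,l,m,M)$, are the following.
\begin{itemize}
\item $h$ is real analytic on $V_{r_0}B$, where $|\nabla h|,|\nabla^2h|\le M$.
\item $h$ is $l,m$-quasi-convex: at each real $I\in V_{r_0}B$ we have $\omega(I)\neq0$, and $\nabla^2h(I)v\cdot v\ge m|v|^2$ for all $v\in\R^n$ with $|\omega(I)\cdot v|\le l|v|$.
\item $f$ is real analytic on $V_{r_0,s_0}B$, where $|f|\le\epsilon$.
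\end{itemize}

\begin{thm}\label{thm:main}
Let $n\ge3$, $0<\delta<\frac12$ and $0<a<\frac{1-2\delta}{2n-4}$. There is $\epsilon_0=\epsilon_0(n,\cM,\delta,a)>0$ such that, under the standing assumptions with $0<\epsilon\le\epsilon_0$, every orbit of $H$ with $I(0)\in B(0,R/2)$ satisfies
\[
|I(t)-I(0)|<\epsilon^\delta\quad\text{for}\quad |t|\le\exp(\epsilon^{-a}).
\]
\end{thm}

\begin{rmk}
The case $\delta<\frac1{2n+4}$, $a=\frac{1-8\delta}{2n-4}$ gives \cite[Theorem 2.1]{ZZ17}, with any constant $C>1$. We take the bound $M$ on the complex domain, as in the results of \cite{Pos93} on which that theorem relies. In \cite{ZZ17} it is displayed for real $I$; one passes to a complex bound by halving $r_0$ and enlarging $M$, which affects only $\epsilon_0$.
\end{rmk}

Below, $C$ and $c$ are positive constants that depend only on $n$ and $\cM$ and may change from line to line. We always assume $\epsilon$ small in terms of $n,\cM,\delta,a$.

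By a standard device, we may assume that $h$ is convex. Normalize $h(0)=0$ and let $\lambda=(M+m)/l^2$. Quasi-convexity gives, at real points,
\[
\nabla^2(e^{\lambda h})v\cdot v=\lambda e^{\lambda h}\left(\nabla^2h\,v\cdot v+\lambda(\omega\cdot v)^2\right)\ge\lambda e^{\lambda h}m|v|^2\ge c|v|^2 .
\]
The Hamiltonian $e^{\lambda H}$ is a perturbation of $e^{\lambda h}$ of size $C\epsilon$. Its orbits are those of $H$, with time rescaled by the conserved factor $\lambda e^{\lambda H}\in[c,C]$. So the theorem for $e^{\lambda H}$, with slightly larger $\delta$ and $a$, implies the theorem for $H$. After renaming the parameters, we assume from now on that
\begin{equation}\label{eq:hyp}
|\nabla h|,\ |\nabla^2h|\le M,\qquad \nabla^2h\ge m\,\mathrm{Id}\ \text{ at real points}.
\end{equation}
In particular, for real $I,J\in V_{r_0}B$,
\begin{equation}\label{eq:convex}
h(J)-h(I)\ge\omega(I)\cdot(J-I)+\tfrac m2|J-I|^2 .
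\end{equation}
Since $\omega\ne0$, the minimum of $h$ on the closed ball of radius $r_0/2$ about $I\in B$ is attained at a boundary point $J$. Then \eqref{eq:convex} gives $|\omega(I)|\ge mr_0/4$. Thus $\max_j|\omega_j|\ge2\kappa$ on $B$, where $\kappa=mr_0/(8\sqrt n)$.

Set
\begin{equation}\label{eq:para}
K=(\log\epsilon)^2,\qquad \alpha=K^2\sqrt\epsilon,\qquad
q=\text{the power of $2$ in }[K\epsilon^{-\delta},2K\epsilon^{-\delta}).
\end{equation}
The resonant and non-resonant regions are
\[
\cN=\{I\in B: |k\cdot\omega(I)|<\alpha\text{ for some }k\in\Z^n,\ 0<|k|\le K\},\qquad \cD=B\setminus\cN .
\]
We also use the union of walls
\[
\cS=\{I\in B: \text{for some }i\ne j,\ |\omega_j(I)|\ge\kappa\text{ and }q\,\omega_i(I)/\omega_j(I)\text{ is an odd integer}\}.
\]
Call $I_*\in B$ \emph{stable} if every orbit with $I(0)=I_*$ satisfies $|I(t)-I_*|\le\epsilon^\delta/3$ for $|t|\le\exp(\epsilon^{-a})$.

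\begin{prop}\label{prop:non-res}
Every point of $\cD$ is stable.
\end{prop}

\begin{prop}\label{prop:res}
Every point of $\cN\cap\cS$ is stable.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|I(t)-I(0)|$ first reaches $\epsilon^\delta$ at a time $\tau$ with $|\tau|\le\exp(\epsilon^{-a})$. Write $I_0=I(0)$, $I_1=I(\tau)$ and $v=I_1-I_0$. By conservation of energy, and since $\delta<\frac12$, we have $|h(I_1)-h(I_0)|\le2\epsilon\le\frac m4|v|^2$. Applying \eqref{eq:convex} at $I_0$ and at $I_1$, we get
\[
\omega(I_0)\cdot v\le-\tfrac m4|v|^2,\qquad \omega(I_1)\cdot v\ge\tfrac m4|v|^2 .
\]
Choose $j$ with $|\omega_j(I_0)|\ge2\kappa$. Between the times $0$ and $\tau$, $\omega_j$ keeps its sign and $\kappa\le|\omega_j|\le M$. Hence $\xi=\omega/\omega_j$ satisfies
\[
|(\xi(I_1)-\xi(I_0))\cdot v|\ge\tfrac{m}{2M}|v|^2 .
\]
So some component $\xi_i$, with $i\neq j$, changes by at least $c\epsilon^\delta\ge2/q$, and $q\xi_i$ is an odd integer at some intermediate time $t_*$. Then $I(t_*)\in\cS$, and this point is stable by one of the two propositions. It follows that $|v|\le\frac23\epsilon^\delta$, a contradiction.
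\end{proof}

\section{Stability near periodic frequencies}\label{sec:per}

This section is local. Fix $I_*\in\R^n$ and write $W(r,s)=V_{r,s}\{I_*\}$. We assume only that $h$ and $f$ are real analytic on $W(4r,4s)$ and that $h$ satisfies \eqref{eq:hyp} there. Constants depend on $n,s,m,M$, but not on $r$. We write $\hat g_k(I)$ for the Fourier coefficients of $g(\theta,I)$, and $\Pi_I$ for the projection to the actions.

\begin{lem}\label{lem:avg}
There is $C_1$ with the following property. Suppose that $w\in\R^n$ and
\[
|f|\le\eta\le r^2,\qquad |\nabla h(I_*)-w|\le r,\qquad \alpha\ge C_1r .
\]
Then there is a real analytic symplectic embedding $\Phi:W(2r,2s)\to W(3r,3s)$, whose image contains $W(r,s)$, such that $H\circ\Phi=h+g+f_*$ and
\begin{enumerate}
\item $\hat g_k=0$ whenever $|k\cdot w|\ge\alpha$;
\item $|g|\le C\eta$ and $|f_*|+|\partial_\theta f_*|\le C\eta\, e^{-c\alpha/r}$;
\item $|\Pi_I\Phi-I|\le C\eta/\alpha$.
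\end{enumerate}
\end{lem}

\begin{proof}
Put $W_\sigma=W(\sigma r,\sigma s)$ and $\|F\|_\sigma=\sup_{W_\sigma}\max\{|F|,s|\partial_\theta F|,r|\partial_IF|\}$. Cauchy's estimate reads $\|F\|_{\sigma-\tau}\le\tau^{-1}\sup_{W_\sigma}|F|$ for $0<\tau\le1$.

Fix a real Schwartz function $\phi$ such that $\hat\phi(x)=\int\phi(t)e^{itx}dt$ equals $1$ at $x=0$ and vanishes for $|x|\ge1$. Define
\[
[F]=\int_\R\phi(t)F(\theta+tw/\alpha,I)\,dt,\qquad
\chi_F=\int_\R\phi(t)\int_{t/\alpha}^0F(\theta+yw,I)\,dy\,dt .
\]
The $k$-th Fourier coefficient of $[F]$ is $\hat\phi(k\cdot w/\alpha)\hat F_k$, so $[F]$ has property (1). Moreover,
\begin{equation}\label{eq:hom}
w\cdot\partial_\theta\chi_F=F-[F],\qquad \|[F]\|_\sigma\le C\|F\|_\sigma,\qquad \|\chi_F\|_\sigma\le C\|F\|_\sigma/\alpha .
\end{equation}

Let $\nu=\lfloor\alpha/(C_1r)\rfloor\ge1$ and $\sigma_j=3-j/\nu$. For $0\le j\le\nu$ we conjugate $H$ to a Hamiltonian $h+g_j+f_j$ on $W_{\sigma_j}$ with
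\[
g_j=\sum_{i<j}[f_i],\qquad \|f_j\|_{\sigma_j}\le2^{-j}\eta .
\]
We start from $f_0=f$. Given step $j<\nu$, let $X_j^t$ be the Hamiltonian flow of $\chi=\chi_{f_j}$. Measure $I$ in units of $r$ and $\theta$ in units of $s$. Then the speed of each is at most
\begin{equation}\label{eq:speed}
\|\chi\|_{\sigma_j}/(rs)\le C2^{-j}r/\alpha\le2^{-j}/(2\nu),
\end{equation}
if $C_1$ is large. So $X_j^t$ maps $W_{\sigma_j-1/(2\nu)}$ into $W_{\sigma_j}$ for $|t|\le1$. Set
\[
u(I)=h(I)-h(I_*)-w\cdot(I-I_*),\qquad G_t=g_j+tf_j+(1-t)[f_j].
\]
We have $\|u+G_t\|_{\sigma_j}\le Cr^2$ for $0\le t\le1$, with $C$ independent of $j$. By \eqref{eq:hom}, $\{w\cdot I,\chi\}=-w\cdot\partial_\theta\chi=-\partial_tG_t$, and therefore
\[
\frac{d}{dt}\left((h+G_t)\circ X_j^t\right)=\{u+G_t,\chi\}\circ X_j^t .
\]
Integration gives $(h+g_j+f_j)\circ X_j^1=h+g_{j+1}+f_{j+1}$, where
\[
f_{j+1}=\int_0^1\{u+G_t,\chi\}\circ X_j^t\,dt .
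\]
On $W_{\sigma_j-1/(2\nu)}$ this is at most $Cr^2\|\chi\|_{\sigma_j}/(rs)\le C2^{-j}\eta r/\alpha$ in absolute value. By Cauchy's estimate, $\|f_{j+1}\|_{\sigma_{j+1}}\le2\nu C2^{-j}\eta r/\alpha\le2^{-j-1}\eta$ if $C_1$ is large. This completes the induction.

Take $\Phi=X_0^1\circ\dots\circ X_{\nu-1}^1$, $g=g_\nu$ and $f_*=f_\nu$. Properties (1) and (2) are immediate, and (3) follows by summing the bounds on $\chi_{f_j}$. The speeds \eqref{eq:speed} add up to less than $1$. So running the flows backwards defines $\Phi^{-1}:W_1\to W_2$, which preserves real points.
\end{proof}

The next lemma is Lochak's confinement estimate \cite{Loc92,LN92}.

\begin{lem}\label{lem:per}
There are $A\ge1$ and $c_1>0$ with the following property. Let $0<\rho\le1$ and $r=A\rho$. Suppose that $T>0$, $w\in T^{-1}\Z^n$ and
\[
|f|\le\rho^2,\qquad|\nabla h(I_*)-w|\le\rho,\qquad T\rho\le c_1 .
\]
Then every orbit with $I(0)=I_*$ satisfies $|I(t)-I_*|\le2A\rho$ for $|t|\le\exp(c_1/(T\rho))$.
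\end{lem}

\begin{proof}
In this proof $C$ and $c$ do not depend on $A$, and $c_1$ is chosen after $A$. Apply Lemma~\ref{lem:avg} with $\eta=\rho^2$ and $\alpha=1/T$. Since $|k\cdot w|<1/T$ forces $k\cdot w=0$, we have $w\cdot\partial_\theta g=0$. Let $J(t)$ be the action of the orbit in the new coordinates. Then $|I-J|\le CT\rho^2\le\rho/2$, and in particular $|J(0)-I_*|\le\rho/2$.

Consider times $|t|\le\exp(c/(Tr))$, as long as $|J-I_*|\le r$. Since $\frac d{dt}w\cdot J=-w\cdot\partial_\theta f_*$ and $|w|\le M+1$, the quantity $w\cdot J$ changes by at most $C\rho^2$. By conservation of energy, so does $h(J)$. With $u$ as in the previous proof, convexity now gives
\[
\tfrac m2|J(t)-I_*|^2-\rho|J(t)-I_*|\le u(J(t))\le u(J(0))+C\rho^2\le C\rho^2 .
\]
Fix $A\ge 1$ so that $\frac m2A^2-A$ exceeds the last constant $C$. Then $|J-I_*|$ never reaches $r$ during this time, and the lemma follows.
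\end{proof}

Periodic vectors are supplied by Dirichlet's theorem \cite[Chapter I]{Cas57}: \emph{for $x\in\R^d$ and real $Q>1$, there is an integer $1\le N\le Q^d$ such that each $Nx_i$ lies within $1/Q$ of an integer.} For $d=0$ we take $N=1$.

\section{Stability at non-resonant points}\label{sec:non-res}

\begin{proof}[Proof of Proposition~\ref{prop:non-res}]
Let $I_*\in\cD$. Apply Lemma~\ref{lem:avg} with $w=\omega(I_*)$, $\eta=\epsilon$, $r=K\sqrt\epsilon$, $s=s_0/4$, and $\alpha=Kr$ as in \eqref{eq:para}. Then $\hat g_k=0$ for $0<|k|\le K$, while $|\hat g_k|\le C\epsilon e^{-2s|k|}$ for all $k$ by analyticity. Hence on $W(r,s)$
\[
H\circ\Phi=h'+f',\qquad h'=h+\hat g_0,\qquad |f'|\le C\epsilon e^{-cK}\le\epsilon^{2n+2}.
\]
Cauchy's estimate gives $|\nabla\hat g_0|\le C\epsilon/r$ and $|\nabla^2\hat g_0|\le C\epsilon/r^2=C/K^2$ on this domain. So $h'$ satisfies \eqref{eq:hyp} with $m/2$ and $2M$.

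Take an orbit with $I(0)=I_*$, and let $J(t)$ be its action in the new coordinates, so that $|I-J|\le C\sqrt\epsilon/K^2$. Dirichlet's theorem for $x=\nabla h'(J(0))$ and $Q=1/\epsilon$ gives an integer $1\le T\le\epsilon^{-n}$ and a vector of $T^{-1}\Z^n$ within $\rho=\sqrt n\,\epsilon/T$ of $x$. We have $|f'|\le\rho^2$, $T\rho=\sqrt n\,\epsilon$ and $\rho=o(r)$. Thus Lemma~\ref{lem:per} applies to $h'+f'$ at the point $J(0)$, with $s/4$ in place of $s$. It gives $|J(t)-J(0)|\le C\epsilon$, and so
\[
|I(t)-I_*|\le\sqrt\epsilon\quad\text{for}\quad|t|\le\exp(c/\epsilon).
\]
Since $\delta<\frac12$ and $a<1$, the point $I_*$ is stable.
\end{proof}

\section{Stability at resonant points of the walls}\label{sec:res}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Let $I_*\in\cN\cap\cS$ and write $\omega=\omega(I_*)$. After permuting the coordinates, $|\omega_n|\ge\kappa$ and $\xi=\omega/\omega_n$ satisfies
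\[
\xi_1=p/q\ \text{ with $p$ odd},\qquad \xi_n=1,\qquad |k\cdot\xi|<\alpha/\kappa\ \text{ for some }0<|k|\le K .
\]
Note that $\alpha/\kappa<1/q$, because $q\alpha\le2K^3\epsilon^{\frac12-\delta}$.

One of $k_2,\dots,k_{n-1}$ is non-zero. Otherwise $k\cdot\xi=k_1p/q+k_n$ is a multiple of $1/q$, hence zero. Then $q$ divides $k_1$, and $|k_1|\le K<q$ forces $k=0$. So we may assume $k_2\neq0$.

Set
\begin{equation}\label{eq:Q}
Q=(q\sqrt\epsilon)^{-\frac1{n-2}}\ \ge\ (2K)^{-1}\epsilon^{-\frac{1-2\delta}{2n-4}} .
\end{equation}
Dirichlet's theorem for the $n-3$ numbers $q\xi_3,\dots,q\xi_{n-1}$ gives an integer $1\le N\le Q^{n-3}$ and numbers $\zeta_3,\dots,\zeta_{n-1}\in(Nq)^{-1}\Z$ with
\[
|\zeta_i-\xi_i|\le\gamma:=\frac1{NqQ}.
\]
The choice of $Q$ ensures that $\gamma\ge\sqrt\epsilon$. Put $\zeta_1=p/q$ and $\zeta_n=1$, and determine $\zeta_2$ from $k\cdot\zeta=0$. Then $k_2Nq\,\zeta\in\Z^n$, and
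\[
|\zeta_2-\xi_2|\le|k\cdot\xi|+\sum_{i\ne2}|k_i|\,|\zeta_i-\xi_i|\le C(\alpha+K\gamma)\le CK^2\gamma .
\]
Now define
\[
w=\omega_n\zeta,\qquad T=|k_2|Nq/|\omega_n|,\qquad \rho=K^3\gamma .
\]
We have $Tw\in\Z^n$, $|\omega-w|\le\rho$ and $|f|\le\epsilon\le\rho^2$. Moreover, by \eqref{eq:Q} and the assumption $a<\frac{1-2\delta}{2n-4}$,
\[
\rho\le\frac{K^3\epsilon^\delta}{Q}=o(\epsilon^\delta),\qquad
T\rho\le\frac{K^4}{\kappa Q}=o(\epsilon^a).
\]
Lemma~\ref{lem:per}, with $s=s_0/4$, shows that $I_*$ is stable.
\end{proof}

\end{document}
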